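\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\scred}{\leq_{\text{\upshape sc}}}
\newcommand{\nscred}{\nleq_{\text{\upshape sc}}}
\newcommand{\ured}{\leq_{\text{\upshape u}}}
\newcommand{\nured}{\nleq_{\text{\upshape u}}}

\begin{document}

\title[Short proofs of four non-reductions]{Short proofs of four non-reductions between combinatorial principles}
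\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov proved that $\SRT^2_2$ is neither uniformly nor strongly computably reducible to $\D^2_{<\infty}$, that $\COH$ is not uniformly reducible to $\SRT^2_{<\infty}$, and that $\COH$ is not strongly computably reducible to $\SRT^2_2$. We give short proofs of all four results. For the third, one search relative to $\emptyset'$ replaces a nested injury construction. For the fourth, one inductive definition replaces the tree labeling method. The latter argument also proves the extension to any number of colors due to Dzhafarov, Patey, Solomon, and Westrick.
\end{abstract}

\maketitle

\section{Introduction}

An implication over $\RCA_0$ does not record how its hypothesis is used. The hypothesis may be applied many times, and the proof may divide into cases that no algorithm can tell apart. Computability-theoretic reducibilities keep track of such matters, and they distinguish several forms of Ramsey's theorem that reverse mathematics regards as the same. Four basic non-reductions in this area were obtained by Dzhafarov~\cite{Dz}, in answer to questions of Hirschfeldt and Jockusch~\cite{HJ}. Our purpose is to show that they need very little machinery.

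\subsection{Strong reductions}

We treat a $\Pi^1_2$ principle as a problem, with instances and solutions.

\begin{definition}
Let $\mathsf P$ and $\mathsf Q$ be problems.
\begin{enumerate}
\item We write $\mathsf Q\scred\mathsf P$ (\emph{strong computable reducibility}) if each $\mathsf Q$-instance $X$ computes a $\mathsf P$-instance all of whose solutions compute solutions to $X$.
\item We write $\mathsf Q\ured\mathsf P$ (\emph{uniform}, or \emph{Weihrauch}, \emph{reducibility}) if there are Turing functionals $\Phi$ and $\Psi$ such that, for each $\mathsf Q$-instance $X$, $\Phi^X$ is a $\mathsf P$-instance and $\Psi^{X\oplus Y}$ solves $X$ whenever $Y$ solves $\Phi^X$.
\end{enumerate}
\end{definition}

\subsection{Ramsey's theorem}

A set is \emph{homogeneous} for a coloring of numbers, or of pairs, if all its elements, or all its pairs, receive one color. It is \emph{almost homogeneous} if it becomes homogeneous when finitely many elements are deleted. A coloring $d:[\omega]^2\to\ell$ is \emph{stable} if
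\[
\bar d(x)=\lim_y d(x,y)
\]
exists for all $x$. The homogeneous sets for $\bar d$ are called \emph{limit-homogeneous} for $d$. A set $Y$ is \emph{cohesive} for $\vec X=\langle X_n:n\in\omega\rangle$ if, for each $n$, one of $Y\cap X_n$ and $Y\setminus X_n$ is finite.

\begin{statement}
The problems we consider are these.
\begin{itemize}
\item $\SRT^2_\ell$: given a stable $d:[\omega]^2\to\ell$, find an infinite homogeneous set.
\item $\D^2_\ell$: given a stable $d:[\omega]^2\to\ell$, find an infinite limit-homogeneous set.
\item $\COH$: given a sequence of sets, find an infinite cohesive set.
\end{itemize}
The subscript $<\infty$ allows any finite number of colors.
\end{statement}

\begin{theorem}[Dzhafarov~\cite{Dz}]\label{T:main}
\
\begin{enumerate}
\item $\SRT^2_2\nured\D^2_{<\infty}$.
\item $\SRT^2_2\nscred\D^2_{<\infty}$.
\item $\COH\nured\SRT^2_{<\infty}$.
\item $\COH\nscred\SRT^2_2$.
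\end{enumerate}
\end{theorem}

In~\cite{Dz}, parts (1)--(3) rest on a generalization of Seetapun's argument to forests of finite trees. For (1) and (2) we use ordinary compactness, together with colorings whose homogeneous sets are forced to be sparse. Such colorings appear in~\cite[Section 1]{DPSW} and~\cite[Proposition 2.2]{CDHP}. They reduce (2) to a case of Patey's preservation of hyperimmunity~\cite[Section 3]{Patey}, whose proof we include.

The main simplifications concern (3) and (4). The original proof of (3) is an injury construction along sequences of enumerated trees, nested inside an induction on the number of colors. Two later theorems imply (3), and say more than we prove here. Dzhafarov and Patey~\cite{DP} defeat finitely many functionals at once, using Mathias conditions whose reservoirs are names in a second forcing. Monin and Patey~\cite{MP} separate $\SRT^2_2$ from $\COH$ over $\omega$-models, by second-jump control. Our proof uses no forcing, injury, basis theorem, or induction on colors. It comes down to the fact that at most $\ell$ functions into $\ell$ can differ pairwise at a point.

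Part (4) was proved by the tree labeling method. Dzhafarov, Patey, Solomon, and Westrick~\cite{DPSW} simplified that method and extended (4) to $\SRT^2_{<\infty}$, and theirs is the simplest earlier proof we know. It forms a well-founded tree, labels its nodes by numbers or $\infty$, prunes it according to the labels, and descends through it by cases. We keep their pigeonhole argument for selecting a color. Everything else is replaced by three short observations about one inductively defined family of sets.

Sections~\ref{S:stable}--\ref{S:strong} prove Theorem~\ref{T:main}, and are independent of one another. Section~\ref{S:summary} derives the more detailed statements of~\cite{Dz}, whose numbering we take from the arXiv version.

\section{Finite approximations to homogeneous sets}\label{S:prelim}

``Almost all'' means all but finitely many. A set \emph{end-extends} $F$ if it has $F$ as an initial segment.

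When a finite set $F$ is used as an oracle, possibly joined with a coloring, a computation counts as convergent only if its input, its running time, and all numbers in its oracle questions are at most $\max F$. Nothing converges for $F=\emptyset$. Thus the set $W_e^F$ enumerated from $F$ is finite and can be computed from $e$ and $F$. Convergence persists under end-extension, and every convergent computation from an infinite set already converges from one of its initial segments.

Given a stable coloring $d$, call a finite set $F$ \emph{$j$-good} if $\bar d(x)=j$ for all $x\in F$ and $d(x,y)=j$ for all $x<y$ in $F$.

\begin{lemma}\label{L:thin}
Let $F$ be $j$-good and let $B\subseteq\bar d^{-1}(j)$ be infinite. Then $F\cup\{x\}$ is $j$-good for almost all $x\in B$. Moreover, $d\oplus B$ computes an infinite homogeneous set $H$ of color $j$ that end-extends $F$ and satisfies $H\setminus F\subseteq B$.
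\end{lemma}

\begin{proof}
The first claim is immediate from stability. For the second, keep adding the least $x\in B$ above the current set such that $d(y,x)=j$ for every $y$ in that set.
\end{proof}

\section{Comparing $\SRT^2$ and $\D^2$}\label{S:stable}

A sequence $0=n_0<n_1<\cdots$ cuts $\omega$ into \emph{blocks} $[n_s,n_{s+1})$, with one last infinite block if the sequence is finite. Its \emph{block coloring} gives a pair color $0$ if both elements lie in one block, and color $1$ otherwise. This coloring is stable. If the sequence is infinite, every infinite homogeneous set has color $1$, and so meets each block at most once.

The diagonalization in the next proof is that of~\cite[Theorem 3.2]{Dz}.

\begin{theorem}\label{T:one}
For every Turing functional $\Psi$ there is a computable stable $c:[\omega]^2\to2$ with the following property. Every finite coloring $\lambda:\omega\to\ell$ has an infinite homogeneous set $L$ such that $\Psi^{c\oplus L}$ is not an infinite homogeneous set for $c$.
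\end{theorem}

\begin{proof}
Given $n_0,\dots,n_s$, let $c_s$ be their block coloring. Say that a finite $F\subseteq[n_s,\infty)$ \emph{succeeds} if $\Psi^{c_s\oplus F}(x)\downarrow=1$ for two numbers $x\geq n_s$. Let $n_{s+1}$ be the least $t>n_s$, if there is one, such that every coloring $[n_s,t)\to s+1$ has a homogeneous set that succeeds. We can test each $t$ in turn, so the block coloring $c$ of the resulting sequence is computable. Fix $\lambda$.

Suppose the sequence ends at $n_s$, so that $c=c_s$. By compactness, there is a $z:[n_s,\infty)\to s+1$ none of whose finite homogeneous sets succeeds. Let $L$ be infinite and homogeneous for both $z$ and $\lambda$. Then $\Psi^{c\oplus L}$ is not an infinite set.

Suppose the sequence is infinite. Take $s\geq\ell$ so large that each color used by $\lambda$ on $[n_s,\infty)$ is used infinitely often. Some $\lambda$-homogeneous $F\subseteq[n_s,n_{s+1})$ succeeds. End-extend it to an infinite $\lambda$-homogeneous set $L$. Since $c$ and $c_s$ agree below $n_{s+1}$, the functional $\Psi^{c\oplus L}$ outputs $1$ at two numbers in the same block.
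\end{proof}

Taking $\lambda=\bar d$, where $d$ is the instance computed from $c$, gives the following.

\begin{corollary}
$\SRT^2_2\nured\D^2_{<\infty}$.
\end{corollary}

Call a class $\mathcal B$ of sets and functions a \emph{basis} if it is closed downward under $\leq_T$ and, for each $X\in\mathcal B$, every nonempty $\Pi^0_1(X)$ subclass of $2^\omega$ has a member $z$ with $z\oplus X\in\mathcal B$. The hyperimmune-free basis theorem~\cite{JS}, in relativized form, says that the sets and functions of hyperimmune-free degree form a basis. We say $h$ \emph{majorizes} $f$ if $h(n)\geq f(n)$ for all $n$. The next lemma is essentially in~\cite{Patey}, and its proof follows the pattern of~\cite{CJS}.

\begin{lemma}\label{L:hyp}
Let $\mathcal B$ be a basis, let $Y\in\mathcal B$ be infinite, and suppose no function in $\mathcal B$ majorizes $f$. Then every $\lambda:Y\to\ell$ has an infinite homogeneous set that computes no function majorizing $f$.
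\end{lemma}

\begin{proof}
Choose an infinite $I\subseteq Y$ in $\mathcal B$ for which $J=\lambda[I]$ is as small as possible. Then each color in $J$ occurs infinitely often on each infinite subset of $I$ in $\mathcal B$.

We build sets $L_j$, for $j\in J$, by Mathias forcing. A condition consists of finite initial segments $F_j\subseteq\lambda^{-1}(j)$ and a common infinite reservoir $X\subseteq I$ in $\mathcal B$, lying above them, from which all further elements are drawn. Each $F_j$ can always be enlarged. So it suffices, given indices $(e_j)_{j\in J}$, to extend a condition so as to ensure that some $\Phi_{e_j}^{L_j}$ is not a total function majorizing $f$. Once all tuples of indices are treated, one of the $L_j$ is as desired.

Let $P_n$ be the $\Pi^0_1(X)$ class of all $z:X\to J$ such that $\Phi_{e_j}^{F_j\cup G}(n)\uparrow$ for all $j\in J$ and all finite $G\subseteq z^{-1}(j)$. If some $P_n$ is nonempty, pick $z\in P_n$ with $z\oplus X\in\mathcal B$, and shrink $X$ to an infinite set $z^{-1}(j)$. This ensures $\Phi_{e_j}^{L_j}(n)\uparrow$.

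Otherwise, by compactness, $X$ computes a function $h$ such that for all $n$ and $z$ there are $j$ and a finite $G\subseteq z^{-1}(j)$ with $\Phi_{e_j}^{F_j\cup G}(n)\downarrow\leq h(n)$. Pick $n$ with $h(n)<f(n)$ and take $z=\lambda\res X$. Add the resulting $G$ to $F_j$, and keep only the part of $X$ above $G$.
\end{proof}

\begin{theorem}\label{T:two}
There is a low stable $c:[\omega]^2\to2$ such that every finite coloring of $\omega$ has an infinite homogeneous set computing no infinite homogeneous set for $c$.
\end{theorem}

\begin{proof}
Every noncomputable $\Delta^0_2$ set computes a function majorized by no computable function~\cite{MM}. So there is a low such function $f$, and we may take it strictly increasing with $f(0)=0$. Let $c$ be the block coloring with $n_s=f(s)$. The principal function of any infinite homogeneous set for $c$ majorizes $f$. Now apply Lemma~\ref{L:hyp} to the hyperimmune-free basis, with $Y=\omega$.
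\end{proof}

\begin{corollary}
$\SRT^2_2\nscred\D^2_{<\infty}$.
\end{corollary}

\section{$\COH$ and uniform reducibility}\label{S:uniform}

If a functional turns homogeneous sets $H$ for $d$ into almost homogeneous sets for a coloring $c$, then the eventual $c$-color of its output is a limit computed uniformly from $H$. We show that $\emptyset'$ can list a few numbers, one of which is such a limit. We then arrange that $c$ uses each listed color only finitely often.

For a function $v$ from finite sets to $\omega$, write
\[
v^*(H)=\lim_n v(H\cap[0,n)).
\]
Two familiar ideas enter the next proof. One is to replace $\bar d$ by a $\Pi^0_1$ class of candidates for it, as in~\cite{CJS}. The other is the locking sequence argument of Blum and Blum~\cite{BB}. The search for mutually incompatible candidates is similar in spirit to Liu's use of incompatible valuations~\cite{Liu}.

\begin{lemma}\label{L:list}
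From $\ell\geq1$ and indices for partial computable functions $d:[\omega]^2\to\ell$ and $v:[\omega]^{<\omega}\to\omega$, we can compute a $\Sigma^0_2$ index for a set $S$ with $|S|\leq\ell^2$ that has the following property. If $d$ and $v$ are total, $d$ is stable, and $v^*(H)$ exists for every infinite $d$-homogeneous set $H$, then $v^*(H)\in S$ for some such $H$.
\end{lemma}

\begin{proof}
A \emph{guess} $p$ consists of a number $m$ and, for each $j<\ell$, a set $F_j\subseteq[0,m)$ and a number $i_j$. Let $[p]$ be the class of all $z:\omega\to\ell$ such that, for each $j<\ell$,
\begin{enumerate}
\item[(a)] $d(x,y)=j$ whenever $x\in F_j$ and $x<y\in F_j\cup[m,\infty)$;
\item[(b)] $v(F_j\cup G)=i_j$ for every finite $G\subseteq z^{-1}(j)\cap[m,\infty)$ all of whose pairs have $d$-color $j$.
\end{enumerate}
If $d$ or $v$ is partial, we exclude $z$ only when convergent computations refute (a) or (b). So $[p]$ is a $\Pi^0_1$ class, uniformly in all the data.

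\medskip
\emph{Construction.} Call a sequence of guesses $p_1,\dots,p_r$ \emph{separated} if there are a number $n$ and functions $z_a\in[p_a]$ such that $z_1(x),\dots,z_r(x)$ are distinct for every $x\geq n$. For fixed $n$ this is a $\Pi^0_1$ condition, by compactness. Hence $\emptyset'$ can enumerate the separated sequences.

Starting from the empty sequence, use $\emptyset'$ to search repeatedly for a guess that can be appended while keeping the sequence separated. Enumerate into $S$ the numbers $i_0,\dots,i_{\ell-1}$ of each guess appended. A separated sequence has length at most $\ell$. So $|S|\leq\ell^2$, and we arrive at a separated sequence $p_1,\dots,p_r$ to which no guess can be appended. Fix witnesses $z_1,\dots,z_r$ for it.

\medskip
\emph{Verification.} Assume the hypotheses on $d$ and $v$. For each $j$ there is a $j$-good set $F_j$ such that $v$ is constant on the $j$-good end-extensions of $F_j$. Otherwise, starting from $\emptyset$ and changing the value of $v$ again and again, we would build an infinite homogeneous set $H$ for which $v^*(H)$ does not exist. These sets, with $i_j=v(F_j)$ and a large enough $m$, form a guess $p$ with $\bar d\in[p]$.

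Since $p$ cannot be appended, $\bar d$ agrees infinitely often with some $z_a$. From now on, let $m$, $F_j$, and $i_j$ denote the entries of $p_a$. For some $j$, the set
\[
B=\{x\geq m: z_a(x)=\bar d(x)=j\}
\]
is infinite. By (a), $F_j$ is $j$-good. So Lemma~\ref{L:thin} end-extends it, by elements of $B$, to an infinite homogeneous set $H$ of color $j$. By (b), $v^*(H)=i_j\in S$.
\end{proof}

\begin{theorem}\label{T:three}
From $\ell\geq1$, a number $e$, and an index for a partial computable $d:[\omega]^2\to\ell$, we can compute an index for a total coloring $c:\omega\to\ell^2+1$ with the following property. If $d$ is total and stable, it has an infinite homogeneous set $H$ such that $W_e^H$ is not an infinite almost homogeneous set for $c$.
\end{theorem}

\begin{proof}
Given any index $n$, apply Lemma~\ref{L:list} to $v(F)=\varphi_n(\max(W_e^F\cup\{0\}))$. As $S$ is $\Sigma^0_2$, we can find a computable relation $R$ such that $i\notin S$ if and only if $R(i,s)$ holds for infinitely many $s$. Since $|S|\leq\ell^2$, infinitely many pairs $(i,s)$ with $i\leq\ell^2$ satisfy $R$. List them effectively without repetition, and let $c(x)$ be the first coordinate of the $x$th pair. Then $c$ is total, and it uses each color in $S$ only finitely often. By the recursion theorem with parameters, we can effectively choose $n$ so that $\varphi_n=c$.

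Suppose $d$ is total and stable, and that $W_e^H$ is infinite and almost homogeneous for $c$ whenever $H$ is infinite and homogeneous for $d$. For each such $H$, the limit $v^*(H)$ exists and is the color of almost all elements of $W_e^H$. This color is used infinitely often, so it is not in $S$. That contradicts Lemma~\ref{L:list}.
\end{proof}

\begin{corollary}\label{C:family}
There is a computable family $\vec X$ such that, for all $e$ and $\ell$, every computable stable $d:[\omega]^2\to\ell$ has an infinite homogeneous set $H$ for which $W_e^H$ is not an infinite $\vec X$-cohesive set.
\end{corollary}

\begin{proof}
Let $\vec X$ list the color classes of all the colorings $c$ produced by Theorem~\ref{T:three}. An $\vec X$-cohesive set is almost homogeneous for each of them.
\end{proof}

Given a proposed reduction $\Phi,\Psi$, take $d=\Phi^{\vec X}$ and $W_e^H=\{x:\Psi^{\vec X\oplus H}(x)\downarrow=1\}$. We obtain the following.

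\begin{corollary}
$\COH\nured\SRT^2_{<\infty}$.
\end{corollary}

\section{$\COH$ and strong computable reducibility}\label{S:strong}

Recall that a set, relation, or function is \emph{analytical} if it is definable without parameters in the standard model of second-order arithmetic. We need only two facts: there are countably many analytical objects, and whatever is defined from them in second-order arithmetic is again analytical. The colorings $d$ in this section are arbitrary stable colorings.

\begin{definition}
Let $I$ be an infinite analytical set, and let $A,C\subseteq\omega$. We say $A$ \emph{reaches $C$ in $I$} if, for every finite-to-one analytical function $g$ whose domain is an infinite subset of $I$, there is an $x\in A\cap\dom g$ with $g(x)\in C$.
\end{definition}

If $A$ reaches $C$ in $I$, then the following hold.
\begin{itemize}
\item[(R1)] For each $g$ as above there are infinitely many such $x$. (Delete finite parts of the domain.)
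\item[(R2)] Every infinite analytical subset of $I$ has infinitely many elements in $A$. (Let $g$ be the identity on that subset.)
\item[(R3)] Every analytical set disjoint from $C$ is finite. (Otherwise let $g$ be the increasing map from $I$ onto it.)
\end{itemize}

The next lemma takes the place of tree labeling. Its conditions are those of Hechler forcing with trees, and its ranks are of the kind introduced by Baumgartner and Dordal~\cite{BD}; see also~\cite{BJS}. Hathaway~\cite{Hathaway} likewise uses ranks to steer a Hechler extension according to a set outside the ground model.

\begin{lemma}\label{L:closure}
Let $d$ be stable, and suppose $\bar d^{-1}(j)$ reaches both $C_0$ and $C_1$ in $I$. Then $d$ has an infinite homogeneous set $H$ of color $j$ such that every infinite $H$-c.e.\ set meets both $C_0$ and $C_1$.
\end{lemma}

\begin{proof}
Put $A=I\cap\bar d^{-1}(j)$, which is infinite by (R2). A \emph{condition} is a pair $(E,T)$, where $T$ is a family of $j$-good subsets of $A$ that end-extend the \emph{stem} $E$, such that $E\in T$ and
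\begin{equation}\label{E:open}
\text{for each $F\in T$, we have $F\cup\{x\}\in T$ for almost all $x\in A$.}
\end{equation}
We say $(E',T')$ extends $(E,T)$ if $T'\subseteq T$. By Lemma~\ref{L:thin}, the family of all $j$-good subsets of $A$ gives a condition with stem $\emptyset$. Any $F\in T$ can be made the new stem, by keeping only its end-extensions in $T$. In particular, stems can always be lengthened.

The set $H$ will be the union of the stems in a descending sequence of conditions. It suffices, given $(E,T)$, an index $e$, and $C\in\{C_0,C_1\}$, to find an extension ensuring that $W_e^H$ is finite or meets $C$. If $W_e^F$ meets $C$ for some $F\in T$, make $F$ the stem. So assume there is no such $F$.

Let $V(F)$, for finite $F\subseteq I$, be the smallest sets such that
\begin{itemize}
\item $W_e^F\subseteq V(F)$;
\item if $w\in V(F\cup\{x\})$ for infinitely many $x\in I$, then $w\in V(F)$.
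\end{itemize}
Each $w\in V(F)$ enters at a countable stage $\rho(F,w)$. This is $0$ if $w\in W_e^F$, and otherwise is the least $\alpha$ such that $\rho(F\cup\{x\},w)<\alpha$ for infinitely many $x\in I$. The definition mentions only $e$ and $I$, and countable ordinals are coded by well-orderings of $\omega$. So both $V$ and the relation comparing two values of $\rho$ are analytical.

\medskip
\emph{Step 1: $V(F)\cap C=\emptyset$ for all $F\in T$.} If not, choose $F\in T$ and $w\in V(F)\cap C$ with $\rho(F,w)$ least. By our assumption this stage is not $0$. Hence
\[
\{x\in I: w\in V(F\cup\{x\})\text{ and }\rho(F\cup\{x\},w)<\rho(F,w)\}
\]
is infinite, and it is analytical. By (R2) and \eqref{E:open}, it contains an $x$ with $F\cup\{x\}\in T$. This contradicts minimality.

\medskip
\emph{Step 2: $V(E)$ is finite.} This follows from Step 1 and (R3).

\medskip
\emph{Step 3: if $F\in T$, then $V(F\cup\{x\})\subseteq V(F)$ for almost all $x\in I$.} If not, the analytical function
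\[
g(x)=\min\bigl(V(F\cup\{x\})\setminus V(F)\bigr)
\]
is defined on an infinite subset of $I$. It is finite-to-one, because a value taken infinitely often would belong to $V(F)$. By (R1) and \eqref{E:open}, there is an $x$ with $g(x)\in C$ and $F\cup\{x\}\in T$. This contradicts Step 1.

\medskip
Now let $T'=\{F\in T:V(F)\subseteq V(E)\}$. By Step 3, $(E,T')$ is a condition. Every later stem $F$ lies in $T'$, and so has $W_e^F\subseteq V(F)\subseteq V(E)$. Therefore $W_e^H\subseteq V(E)$, which is finite by Step 2.
\end{proof}

We now obtain~\cite[Theorem 1.3]{DPSW}. The selection of $I$ and $j$ below is adapted from~\cite[Lemma 2.1]{DPSW}.

\begin{theorem}\label{T:four}
For each $\ell\geq1$ there is a coloring $c:\omega\to\ell+1$ such that every stable $d:[\omega]^2\to\ell$ has an infinite homogeneous set that computes no infinite almost homogeneous set for $c$.
\end{theorem}

\begin{proof}
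Choose $c$ so that, for all $i\leq\ell$ and all finite-to-one analytical functions $g_0,\dots,g_{\ell-1}$ with a common infinite domain,
\begin{equation}\label{E:generic}
\text{there is an $x$ with $c(g_0(x))=\cdots=c(g_{\ell-1}(x))=i$.}
\end{equation}
These are countably many demands. Each can be met by extending a given finite initial segment of $c$, since for large $x$ all the $g_j(x)$ lie beyond that segment.

Given $d$, put $A_j=\bar d^{-1}(j)$ and $C_i=c^{-1}(i)$. Say that $(i,j)$ is \emph{blocked} on an infinite analytical set $I$ if some finite-to-one analytical $g:I\to\omega$ maps no element of $I\cap A_j$ into $C_i$. A blocked pair remains blocked on infinite analytical subsets. Choose $I$ on which as many pairs as possible are blocked. A pair $(i,j)$ not blocked on $I$ is then blocked on no infinite analytical subset of $I$, which says exactly that $A_j$ reaches $C_i$ in $I$.

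For each $i$, some pair $(i,j)$ is not blocked on $I$. Otherwise, apply \eqref{E:generic} to witnesses $g_0,\dots,g_{\ell-1}$; the resulting $x$ contradicts the choice of $g_j$ for $j=\bar d(x)$. There are $\ell+1$ values of $i$ and only $\ell$ values of $j$, so some $A_j$ reaches two different color classes of $c$ in $I$. Let $H$ be given by Lemma~\ref{L:closure}. Then $H$ computes no infinite homogeneous set for $c$, and hence no infinite almost homogeneous one.
\end{proof}

\begin{corollary}
$\COH\nscred\SRT^2_{<\infty}$. In particular, $\COH\nscred\SRT^2_2$.
\end{corollary}

\begin{proof}
For each $\ell$ take a coloring from Theorem~\ref{T:four}, and let $\vec X$ list all their color classes. An $\vec X$-cohesive set is almost homogeneous for each of these colorings. So every stable coloring of pairs has an infinite homogeneous set that computes no infinite $\vec X$-cohesive set.
\end{proof}

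\section{Summary and questions}\label{S:summary}

The proof of Theorem~\ref{T:main} is complete. Along the way, Theorems~\ref{T:one} and~\ref{T:two} gave~\cite[Theorem 3.2 and Corollary 3.5]{Dz}. Theorem~\ref{T:three} and Corollary~\ref{C:family} gave~\cite[Theorem 4.3 and Corollary 4.4]{Dz}, with $\ell^2+1$ colors in place of the bound defined by $\#(0)=1$ and $\#(\ell)=(\ell+1)\cdot\#(\ell-1)^\ell$.

Two other theorems of~\cite{Dz} contain extra information, and they also follow from our lemmas. The first is~\cite[Theorem 5.2]{Dz}, which we obtain with its auxiliary collection of sets equal to $\{\omega\}$.

\begin{corollary}
There is a family $\vec X$ with no $\vec X$-computable infinite cohesive set such that every $\vec X$-computable stable $d:[\omega]^2\to2$ satisfies one of the following.
\begin{enumerate}
\item It has an $\vec X$-computable infinite homogeneous set.
\item For each $j<2$, it has an infinite homogeneous set of color $j$ that computes no infinite $\vec X$-cohesive set.
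\end{enumerate}
\end{corollary}

\begin{proof}
Split $\omega$ into sets $C_0$ and $C_1$, each meeting every infinite analytical set. Let $Z$ compute $C_0$ and all analytical sets. Corollary~\ref{C:family}, relativized to $Z$ and applied to indices that ignore $H$, gives a $Z$-computable family with no $Z$-computable infinite cohesive set. Add $Z$ and $C_0$ to this family to get $\vec X\equiv_T Z$.

Fix $d$ and $j$. If $\bar d^{-1}(j)$ reaches both $C_0$ and $C_1$ in $\omega$, Lemma~\ref{L:closure} gives the set required in (2). Otherwise there are an $i<2$ and a finite-to-one analytical $g$ with infinite domain such that $g^{-1}(C_i)\subseteq\bar d^{-1}(1-j)$. The set $g^{-1}(C_i)$ is $Z$-computable. It is infinite because $C_i$ meets every tail of the range of $g$. So (1) holds by Lemma~\ref{L:thin}.
\end{proof}

\begin{remark}
The second is~\cite[Theorem 3.4]{Dz}. There $X$ has PA degree, and $c$ is $1$-$X$-generic for conditions that specify $c$ on some $[n]^2$ and give each $x<n$ a limit color and a point from which it is attained. The assertion is that, for infinite $Y\ll X$, every stable finite coloring of $[Y]^2$ has an infinite limit-homogeneous set computing no infinite homogeneous set for $c$.

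The class $\mathcal B=\{Y:Y\ll X\}$ is a basis, since $Y\ll X$ implies $Y\ll Z\ll X$ for some $Z$~\cite[Theorem 6.5]{Simpson}. Let $f$ be the pointwise minimum of the principal functions of the infinite homogeneous sets for $c$. Given $h\leq_T X$, any condition of length $n$ extends to one of length $u>\max\{n,h(n+1)\}$ in which the pairs from $[n,u)$ have color $0$ and the points of $[n,u)$ have limit $1$. By genericity, $c$ extends a condition of this form. An infinite homogeneous set then has at most one element in $[n,u)$, so $f(n+1)\geq u>h(n+1)$. Thus no function in $\mathcal B$ majorizes $f$, and Lemma~\ref{L:hyp} gives the assertion.
\end{remark}

Theorem~\ref{T:four} uses the least possible number of colors. Our argument does not settle the corresponding point for Theorem~\ref{T:three}.

\begin{question}
Does Theorem~\ref{T:three} remain true with $\ell+1$ in place of $\ell^2+1$?
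\end{question}

\end{document}
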